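\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sr}{\mathcal{S}_r}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[A sharp depinning transition]{A sharp depinning transition for interfaces in a field of random obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
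We study the semi-discrete quenched Edwards--Wilkinson model for a driven interface over $\Z^d$, with obstacles that are independent from site to site. For obstacles that are stationary in the direction of propagation, we prove in every dimension that there is no intermediate regime: below a critical force the interface is pinned, and above it the interface moves ballistically, both in mean and almost surely. The obstacle strengths need only have a polynomial tail, with exponent larger than $3$ for $d=1$ and larger than $2$ for $d\ge2$. Both exponents are optimal. For large forces, ballistic motion holds under the same tail bound without stationarity.
\end{abstract}
\maketitle

\section{Introduction and the main result}\label{sec:intro}

The subject of this article is an elastic interface that is pushed through a quenched field of random obstacles. Dondl and Scheutzow~\cite{DS17} proved that its mean velocity is positive if the driving force is large and the obstacles have an exponential moment. We show that, in a stationary medium, the velocity is positive as soon as the force exceeds the pinning threshold. We also replace the exponential moment by a polynomial tail bound with the optimal exponent, and we obtain lower bounds that hold almost surely.

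Let $d\in\N$, and let $f_i\colon\R\to[0,\infty)$, $i\in\Z^d$, be independent and identically distributed random functions that are locally Lipschitz. We call $f_i$ the $i$th \emph{column}. For a force $F\ge0$, the height of the interface solves
\begin{equation}\label{eq:model}
\dot u_i=\big(\Delta u_i-f_i(u_i)+F\big)^+,\qquad u_i(0)=0,
\end{equation}
where $\Delta u_i=\sum_{\|j-i\|_1=1}(u_j-u_i)$. The positive part has no effect if $f_i(0)\le F$ for all $i$, and \eqref{eq:model} is then the equation of~\cite{DS17}. For finite $\Lambda\subset\Z^d$, let $u^\Lambda$ solve \eqref{eq:model} in $\Lambda$ and vanish elsewhere. By $u$ we always mean the minimal solution, which is the increasing limit of $u^\Lambda$ as $\Lambda\uparrow\Z^d$. The interface is \emph{pinned} if $\sup_tu_i(t)<\infty$ for all $i$ almost surely, and we set
$$
F_c:=\sup\{F\ge0:\text{the interface is pinned}\}.
$$

Let $p_*=3$ if $d=1$ and $p_*=2$ if $d\ge2$. We use two assumptions.
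\begin{itemize}
\item[(T)] There are $p>p_*$ and $C_f<\infty$ such that, for all $h>0$,
$$
\tau(h):=\sup_{y\in\R}\P\Big\{\sup_{[y,y+1]}f_0>h\Big\}\le C_fh^{-p}.
$$
\item[(S)] For every $y\in\R$, the function $f_0(y+\cdot)$ has the same law as $f_0$.
\end{itemize}
Neither assumption restricts the dependence within a column. An example is
\begin{equation}\label{eq:example}
f_i(y)=\sum_{j\in\Z}X_{i,j}\,\varphi(y-j-\vartheta_i),\qquad \varphi(y)=(1-2|y|)^+,
\end{equation}
where the $X_{i,j}$ are independent copies of a random variable $X\ge0$, and the phases $\vartheta_i\in[0,1)$ are i.i.d.\ and independent of the $X_{i,j}$. Here (T) holds if $\P\{X>h\}\le Ch^{-p}$, and (S) holds if the phases are uniform. Obstacles placed in each column by a Poisson process also satisfy (S).

\begin{theorem}\label{thm:main}
Assume {\rm(T)} and {\rm(S)}. Then $F_c<\infty$, and the interface is pinned for $F<F_c$. For every $F>F_c$ there is a constant $V(F)>0$ such that
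$$
\inf_{t\ge0}\E\dot u_0(t)\ge V(F)\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{u_0(t)}t\ge V(F)\quad\text{almost surely.}
$$
\end{theorem}

For large forces, stationarity is not needed and the bounds are quantitative.

\begin{theorem}\label{thm:large}
Assume {\rm(T)}.
\begin{enumerate}[\rm(a)]
\item There is $C=C(d,p,C_f)$ such that, for $F\ge1$, both inequalities of Theorem~\ref{thm:main} hold with $V(F)=F-CF^{1/p}$.
\item If $p>p_*+1$ and $\bar f:=\sup_y\E f_0(y)$, then
$$
\inf_{t>0}\frac{\E u_0(t)}t\ge F-\bar f-o(1)\qquad\text{as }F\to\infty.
$$
\end{enumerate}
\end{theorem}

The exponent $p_*$ cannot be lowered.

\begin{theorem}\label{thm:pin}
Let $f$ be given by \eqref{eq:example}. Then $F_c=\infty$ if $\E X^2=\infty$, and also if $d=1$ and $\limsup_{h\to\infty}h^3\,\P\{X>h\}=\infty$.
\end{theorem}

\begin{remark}
An exponential moment of order $\lambda$, as assumed in~\cite{DS17}, implies (T) for every $p$. Estimate \eqref{eq:tail} below then recovers the bound $\E\dot u_0(t)\ge F-\lambda^{-1}\log F-C$ of that paper. Theorem~\ref{thm:large}(b) removes the logarithm from the resulting bound on $\E u_0(t)/t$. Constant obstacles show that $\bar f$ cannot be replaced by a smaller number.
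\end{remark}

\begin{remark}
To obtain exactly the equation of~\cite{DS17} from a stationary medium, replace $f_i(y)$ by $\min\{y^+,1\}f_i(y)$. Theorem~\ref{thm:main} remains true, with the same $F_c$. Indeed, the new solution lies above $u$ and below the solution of \eqref{eq:model} started at height $1$. The proof of the bound on $\E\dot u_0(t)$ applies unchanged, since the obstacles have only become weaker.
\end{remark}

Pinning at small forces was proved in~\cite{DDS}, and the absence of stationary states at large forces in~\cite{CDL}. Positive mean velocity at large forces is due to~\cite{DS12} for $d=1$ and to~\cite{DS17} for all $d$. The latter paper asks whether there is an intermediate regime, whether $\liminf u_0(t)/t$ is positive, and what happens for heavy tails. It also shows that an intermediate regime can occur for dependent columns. Bodineau and Teixeira~\cite{BT} gave a criterion for ballistic motion and excluded an intermediate regime in a particular fully discrete model with bounded obstacles. To our knowledge this is the only earlier result of that kind for a random medium; see the review by Fischer and Ingmanns~\cite{FI}, who give a box criterion for planar curvature flow.

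Dondl, Jesenko and Scheutzow~\cite{DJS} proved $F_c=\infty$ for a fully discrete model with $d=1$ and $\E X^2=\infty$. They asked about higher dimensions and about the necessity of this condition, noting that $F_c<\infty$ was known only under exponential moments. For \eqref{eq:model}, our results show that the second moment gives the right exponent exactly when $d\ge2$.

The proof of Theorem~\ref{thm:main} is based on the \emph{lag}, the amount by which the obstacles in a cube hold back the lowest stationary state. Under (S), the law of the lag depends on neither the force nor the boundary values. This is the statistical tilt symmetry of the physics literature (see~\cite{NF}); related identities are used in~\cite{DEHP} for minimal surfaces and in~\cite{LeL} for activated random walk. The symmetry bounds the influence of a block of columns on the lag, and the influence inequality of~\cite{BKKKL} then yields a zero-one law. A typically large lag implies pinning, and a typically small lag implies ballistic motion. Both implications use a union bound over all possible interfaces, an idea we take from~\cite{DS12,DS17} and apply at a coarse scale.

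Section~\ref{sec:force} bounds the force that the obstacles can exert on any path. In section~\ref{sec:slow} we prove the zero-one law and exclude slow paths. Section~\ref{sec:evol} applies these static results to \eqref{eq:model}, section~\ref{sec:pin} contains the proof of Theorem~\ref{thm:pin}, and section~\ref{sec:conc} lists what remains open.

\section{The obstacle force on an arbitrary path}\label{sec:force}

In this section we assume only (T). A \emph{path} is a function $w\colon\Z^d\to\R$, and $f(w)$ denotes the function $i\mapsto f_i(w_i)$.

\begin{notation}
The following symbols are used throughout.
\begin{itemize}
\item $|x|$ is the maximum norm, $Q_r(z):=\{x\in\Z^d:|x-z|<r\}$, $Q_r:=Q_r(0)$, and $\partial\Lambda$ is the outer boundary of $\Lambda$.
\item $G_\Lambda$ is the inverse of $-\Delta$ in $\Lambda$ with zero values outside. We set $\gamma_r:=G_{Q_r}(0,\cdot)$ and $e_r:=\sum_x\gamma_r(x)\asymp r^2$.
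\item $\pi_rw:=w+\gamma_r*\Delta w$. Thus $\pi_rw(z)$ is the average of $w$ over $\partial Q_r(z)$ with respect to harmonic measure.
\item $g(r):=r$, $\log2r$, $1$ for $d=1$, $d=2$, $d\ge3$, respectively.
\item $q>1$ and $\theta$ are fixed with $q/p<\theta<1/p_*$. We write $\|w\|_r:=(r^{-d}\sum_{Q_r}|w|^q)^{1/q}$.
\item $\W(r,K,A)$ is the set of paths with $\sum_{Q_{2r}}|\Delta w|\le Kr^d$ and $\sum_{Q_{2r}}|w|\le Ar^d$.
\item $\Sr$ is the set of paths with $0\le w\le Fr^2$ and $\Delta w\ge-F$ on $\Z^d$.
\item $C$ is a constant that may change from line to line. In this section it depends only on $d,p,C_f,q,\theta$.
\end{itemize}
\end{notation}

We use the following standard estimates; see~\cite{LL}.
\begin{itemize}
\item[(P1)] $G_{Q_r}(x,y)\le C\sum_\rho\rho^{2-d}\le Cg(r)$, where the sum runs over dyadic $\rho$ with $|x-y|<\rho\le4r$. Also $G_{Q_r}1(x)\le r(r-|x|)$, and $G_{Q_r}1\ge r^2/C$ on $Q_{2r/3}$.
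\item[(P2)] If $v$ is harmonic in $Q_{2r}$, its differences of order $0\le j\le3$ on $Q_{3r/2}$ are at most $Cr^{-j-d}\sum_{Q_{2r}}|v|$. If $v\ge0$ is subharmonic in $Q_r$, then $v(0)\le Cr^{-d}\sum_{Q_r}v$.
\item[(P3)] The differences of $G_{Q_{2r}}(\cdot,x)$ of order $1\le j\le3$ at $y\in Q_{3r/2}$ are at most $C(1+|x-y|)^{2-d-j}$.
\item[(P4)] Seen from $Q_{(1-\beta)r}$, each point of $\partial Q_r$ has harmonic measure at most $C_\beta r^{1-d}$.
\end{itemize}
Testing $\Delta w+F\ge0$ with a smooth cut-off function shows that, for all $\rho\in\N$,
\begin{equation}\label{eq:SinW}
\Sr\subset\W(\rho,K,K\rho^2)\qquad\text{with }K=C(1+F)(1+r/\rho)^2.
\end{equation}

The first lemma is deterministic. It uses piecewise polynomial approximation, as do the classical entropy bounds for Sobolev classes~\cite{BS}.

\begin{lemma}\label{lem:bracket}
Let $1\le\ell\le r/100$ and $A\le Kr^3/\ell$. There is a family of at most $\exp(C(r/\ell)^d)$ \emph{brackets}, that is, pairs of functions $\phi^-\le\phi^+$ on $Q_r$ with $\sum_{Q_r}(\phi^+-\phi^-)\le CK\ell^2r^d$, such that every $w\in\W(r,K,A)$ has a bracket with
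$$
\phi^-\le\pi_\ell w\le\phi^+\quad\text{on }Q_r,\qquad\sum_{Q_r}|w-\phi^\pm|\le CK\ell^2r^d.
$$
\end{lemma}

\begin{proof}
Tile $\Z^d$ by cubic cells of side $\ell$, and consider the $n\le C(r/\ell)^d$ cells that meet $Q_r$. For a cell $B$, let $B^*$ be the concentric cube of side $5\ell$. Let $D_B$ be the distance, in the maximum norm on $B^*$, from $\pi_\ell w$ to the polynomials of degree at most two. With $H:=K\ell^2$, we claim that
\begin{equation}\label{eq:DB}
\sum_BD_B\le CHn.
\end{equation}
Put $G=G_{Q_{2r}}$. The function $v=w+G\Delta w$ is harmonic in $Q_{2r}$, and on each $B^*$
$$
\pi_\ell w=v-\sum_{x\in Q_{2r}}\Delta w_x\,\Psi_x,\qquad\Psi_x:=G(\cdot,x)-\gamma_\ell(\cdot-x).
$$
Since $\sum_{Q_{2r}}|v|\le CKr^{d+3}/\ell$, (P2) and Taylor's formula show that $v$ contributes at most $CH$ to each $D_B$. If $x$ has distance $\rho\ge2\ell$ from $B^*$, then by (P3) the function $\Psi_x$ is within $C\ell^3\rho^{-d-1}$ of a quadratic polynomial on $B^*$. For the other $x$ we have $B^*\subset Q_{8\ell}(x)$. The function $\Psi_x$ is harmonic in $Q_\ell(x)$ and equals $G(\cdot,x)$ outside this cube. By (P3) and the maximum principle, its oscillation on $Q_{8\ell}(x)$ is at most $C\ell^{2-d}$. For fixed $x$, these errors sum over $B$ to at most $C\ell^{2-d}$. This proves \eqref{eq:DB}.

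Set $k_B=1+\lceil D_B/H\rceil$. Then $\sum k_B\le Cn$, so there are at most $e^{Cn}$ possible sequences $(k_B)$. For each $B$, fix a maximal $H$-separated set of polynomials of degree at most two, for the maximum norm on $B^*$. It contains a polynomial $P_B$ with $|\pi_\ell w-P_B|\le k_BH$ on $B^*$. Define $\phi^\pm=P_B\pm k_BH$ on $B$.

To count the brackets, order the cells so that consecutive cells $B',B$ are adjacent. On our polynomials, the maximum norms over $B^*$ and over $B^*\cap B'^*$ are equivalent, with constants depending only on $d$. Hence $|P_B-P_{B'}|\le C(k_B+k_{B'})H$ on $B^*$. Given $P_{B'}$, this leaves at most $e^{C(k_B+k_{B'})}$ choices for $P_B$. On the first cell, the average of $|\pi_\ell w|$ over $B^*$ is at most $A(r/\ell)^d\le H(r/\ell)^{d+3}$, which leaves at most $(Ck_Br/\ell)^C$ choices. The total is at most $e^{Cn}$. The last assertion follows from $\sum_{Q_r}|w-\pi_\ell w|\le e_\ell Kr^d$.
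\end{proof}

\begin{lemma}\label{lem:count}
In the setting of Lemma~\ref{lem:bracket}, let $K\ge1$ and $h,s>0$. With probability at least $1-e^{-s}$, every $w\in\W(r,K,A)$ satisfies
$$
N_h(w):=\#\{i\in Q_r:f_i(w_i)>h\}\le C\big(K\ell^dg(\ell)\tau(h)+\ell^{-d}\big)r^d+s.
$$
\end{lemma}

\begin{proof}
On a cell $B$ we have $|w-\pi_\ell w|\le Cm_BK\ell^dg(\ell)$, where
$$
m_B:=\Big\lceil K^{-1}\ell^{-d}\sum_{B^*}|\Delta w|\Big\rceil,\qquad\sum_Bm_B\le Cn.
$$
Recall that $\ell^2\le C\ell^dg(\ell)$. Hence $w|_{Q_r}$ lies in one of at most $e^{Cn}$ deterministic products of intervals $\prod_iJ_i$, each with $\sum_i(|J_i|+1)\le CK\ell^dg(\ell)r^d$. For a fixed product, the number $Z$ of sites with $\sup_{J_i}f_i>h$ is a sum of independent Bernoulli variables. Therefore $\E e^Z\le e^{2\E Z}$, and $\E Z\le\tau(h)\sum_i(|J_i|+1)$. Markov's inequality and a union bound finish the proof.
\end{proof}

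The exponent $p_*$ enters through the inequality $\ell^dg(\ell)\le C\ell^{d/\theta-d}$. It implies that, for $0<x\le1$,
\begin{equation}\label{eq:opt}
x\,\ell^dg(\ell)\le Cx^\theta\qquad\text{whenever }\ell\le\lceil x^{-\theta/d}\rceil.
\end{equation}

\begin{lemma}\label{lem:Lq}
There is $a\in(0,1)$ such that, for all $r\in\N$ and $K\ge1$, with probability at least $1-C(Kr)^{-a}$ every $w\in\W(r,K,Kr^{2+a})$ satisfies
$$
\|f(w)\|_r\le C\big(K^{1/p}+K^{1/2}r^{-a}\big)\le CK^{1/2}.
$$
\end{lemma}

\begin{proof}
The decomposition $w=v-G\Delta w$ gives $|w|\le CKr^{d+a}g(r)$ on $Q_r$. Put $h_*:=(K^{1+a}r^{dp_*+3a})^{1/p}$, and note that $r^{2d}g(r)\le Cr^{dp_*+a}$. By (T), with probability at least $1-C(Kr)^{-a}$, no column in $Q_r$ exceeds $h_*$ in this range of heights.

For dyadic $1\le h\le h_*$, apply Lemma~\ref{lem:count} with $s=(Kr)^a$ and
$$
\ell=\min\big\{\lceil(Kh^{-p})^{-\theta/d}\rceil,\lfloor r^{1-a}/100\rfloor\big\}.
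$$
By \eqref{eq:opt}, with probability at least $1-C(Kr)^{-a}$, for all these $h$ and all $w$,
$$
N_h(w)\le C\min\{1,(Kh^{-p})^\theta\}\,r^d+Cr^{ad}+(Kr)^a.
$$
(This is trivial if $Kh^{-p}>1$ or $r^{1-a}<100$.) Multiplying by $h^q$, summing over $h$ and using $p\theta>q$, we get
$$
\|f(w)\|_r^q\le CK^{q/p}+Ch_*^qr^{-d}\big(r^{ad}+(Kr)^a\big).
$$
Since $qp_*<p$ and $p>2$, the last term is at most $C(K^{1/2}r^{-a})^q$ if $a$ is small.
\end{proof}

\begin{corollary}\label{cor:as}
Almost surely, for all large dyadic $r$, all dyadic $\rho\ge1$ and all $w\in\Sr$,
$$
\|f(w)\|_\rho\le C\big(K^{1/p}+K^{1/2}\rho^{-a}\big),\qquad K=(1+F)(1+r/\rho)^2.
$$
\end{corollary}

\begin{proof}
Combine \eqref{eq:SinW} and Lemma~\ref{lem:Lq}. The failure probabilities sum over $\rho$ to at most $Cr^{-a}$, so the Borel--Cantelli lemma applies.
\end{proof}

\section{The lag, and the absence of slow paths}\label{sec:slow}

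We now assume (T) and (S). By the Borel--Cantelli lemma, almost surely $f_i(y)=o(|y|)$ as $|y|\to\infty$. For a path $w$ we write
$$
\mu:=\Delta w+F,\qquad\nu:=(\mu-f(w))^+,
$$
so that $\nu$ is the velocity that \eqref{eq:model} assigns to $w$.

Let $\Lambda$ be finite. A \emph{barrier} for a force $\psi\colon\Lambda\to\R$ and boundary values $\phi$ is a function $w$ with
$$
\Delta w+\psi\le f(w)\quad\text{in }\Lambda,\qquad w\ge\phi\quad\text{on }\partial\Lambda.
$$
The solution $v$ of $\Delta v+\psi=0$ with $v=\phi$ on $\partial\Lambda$ is a barrier, and so is the minimum of two barriers. A barrier $w\le v$ satisfies $0\le v-w\le G_\Lambda f(w)$. As the $f_i$ are sublinear, barriers are therefore bounded below. By continuity there is a least barrier $W$. It satisfies both conditions with equality, since otherwise it could be lowered at one site. We call $v-W\ge0$ the \emph{lag}.

\begin{lemma}\label{lem:tilt}
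For deterministic $\psi$ and $\phi$, the law of the lag does not depend on $\psi$ and $\phi$. The same holds if a deterministic set of columns is replaced by zero.
\end{lemma}

\begin{proof}
A function $w$ is a barrier if and only if $w-v$ is a barrier for zero force and zero boundary values in the medium $f_i(v_i+\cdot)$. This medium has the same law as $f$.
\end{proof}

Let $U_L$ be the lag at the origin for $\Lambda=Q_L$, with zero force and zero boundary values. Our first goal is a zero-one law for $U_L/e_L$. Very strong obstacles can create spikes deeper than $L^2$, and the next lemma confines these spikes to small islands. For bounded obstacles it is trivial.

\begin{lemma}\label{lem:islands}
There are $c>0$ and $C_0$ with the following property. For every deterministic path $\phi$ and every $m\in\N$, there are a random set $I\subset Q_m$ and an event, both determined by the columns in $Q_{4m}$. The probability of the event tends to one as $m\to\infty$, uniformly in $\phi$ and $F$. On this event:
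\begin{enumerate}[\rm(i)]
\item $0\notin I$, and all connected components of $I$ have diameter at most $m^{1-c}$;
\item every path $w$ with
\begin{equation}\label{eq:adm}
0\le\mu\le f(w)+1\ \text{ in }Q_{4m},\quad\sum_{Q_{4m}}\mu\le m^{d+c},\quad\sum_{Q_{4m}}|w-\phi|\le m^{d+2+c}
\end{equation}
satisfies $G_{Q_m}\mu\le C_0\,G_{Q_m}1+m^{2-c}$ on $Q_m\setminus I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c>0$ with $3cd<a/2$ and $(1-3c)(2+a)>2+c$, and put $A=m^{2+c}$. Fix a deterministic $w_0$ that satisfies $\mu_0\ge0$ in $Q_{4m}$ and the last two conditions in \eqref{eq:adm}; if there is none, there is nothing to prove. Subtract $w_0+G_{Q_{4m}}\mu_0$ from all paths and shift the columns accordingly. By (S), we may thus assume that $F=0$ and $\sum_{Q_{4m}}|w|\le CAm^d$.

In this proof, a \emph{scale} is a number $\rho\in\{1,8,64,\dots\}$ with $\rho\le m/4$. Let $x_\rho$ be a point of $\rho\Z^d$ nearest to $x$. Call a pair $(y,\rho)$ with $y\in\rho\Z^d$ \emph{good} if the conclusion of Lemma~\ref{lem:Lq}, centred at $y$ and with $r=\rho$, holds for all dyadic $K\ge\max\{1,A\rho^{-2-a}\}$. This depends only on the columns in $Q_\rho(y)$. For such $K$ we have $K\rho\ge m^{1/2}$, so a pair is bad with probability at most $Cm^{-a/2}$. Define
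$$
I:=\{x\in Q_m:(x_\rho,\rho)\text{ is bad for some scale }\rho\}.
$$
Let $\ell$ be the largest scale below $m^{1-3c}$. With probability $1-o(1)$, we have $0\notin I$, and $(x_\rho,\rho)$ is good for all $x\in Q_m$ and $\rho\ge\ell$. We assume this from now on.

For (i) we use the recursion of Gou\'er\'e~\cite{Gou}. For a scale $R$, consider the points $x$ such that $(x_\rho,\rho)$ is bad for some $\rho<R$. Let $E(y,R)$ be the event that these points connect $Q_R(y)$ to the complement of $Q_{2R}(y)$. It depends only on the columns in $Q_{3R}(y)$. If $E(y,8R)$ occurs, then either one of at most $C$ pairs of scale $R$ is bad, or $E(y_1,R)$ and $E(y_2,R)$ occur for two points of $R\Z^d\cap Q_{17R}(y)$ at distance at least $6R$. Thus $P_R:=\sup_y\P(E(y,R))$ satisfies
$$
P_1=0,\qquad P_{8R}\le Cm^{-a/2}+CP_R^2.
$$
For large $m$ this gives $P_\ell\le Cm^{-a/2}$. By a union bound over $C(m/\ell)^d$ points $y$, with probability $1-o(1)$ all components of $I$ have diameter at most $4\ell$.

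For (ii), fix $x\in Q_m$ and set
$$
M_\rho:=\rho^{-d}\sum_{Q_{2\rho}(x_\rho)}\mu,\qquad A_\rho:=\rho^{-d}\sum_{Q_{2\rho}(x_\rho)}|w|.
$$
The harmonic function $w+G_{Q_{4m}}\mu$ is bounded by $CA$ on $Q_{2m}$. Hence (P1) gives
\begin{equation}\label{eq:Arho}
A_\rho\le CA+C\sum_{\rho'\ge\rho}\rho'^2M_{\rho'}.
\end{equation}
The cube that defines $M_{\rho/8}$ lies in $Q_\rho(x_\rho)$. So if $(x_\rho,\rho)$ is good, then
\begin{equation}\label{eq:rec}
M_{\rho/8}\le C\big(1+M_\rho+(A+A_\rho)\rho^{-2-a}\big)^{1/2}.
\end{equation}

We claim that $M_\rho\le C'A/(m\rho)$, with a large constant $C'$, as long as the pairs above scale $\rho$ are good. At the top scale this follows from \eqref{eq:adm}. If it holds down to scale $\rho$, then $A_\rho\le CC'A$ by \eqref{eq:Arho}. Then \eqref{eq:rec} gives
$$
M_{\rho/8}\le C(C'A)^{1/2}/\rho\le CC'^{1/2}A/(m\rho),
$$
which closes the induction. For $\rho\ge\ell$ we have $A\le C\rho^{2+a}$, so \eqref{eq:rec} becomes $M_{\rho/8}\le C(1+M_\rho)^{1/2}$. The number of these scales is of order $\log m$, and $M_\rho\le Cm^c$ at the top. It follows that
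\begin{equation}\label{eq:mass}
\sum_{Q_{2\ell}(x)}\mu\le C\ell^d\qquad\text{for all }x\in Q_m.
\end{equation}

Now let $x\notin I$. By (P1), the claim and \eqref{eq:mass}, the points of $Q_{2\ell}(x)$ contribute at most $CA\ell/m+C\ell m\le m^{2-c}$ to $G_{Q_m}\mu(x)$. The function $G_{Q_m}(x,\cdot)$, extended by zero, is subharmonic away from $x$. By (P2), its value at $y\notin Q_{2\ell}(x)$ is at most $C$ times its average over $Q_\ell(y)$. By \eqref{eq:mass}, these points $y$ contribute at most $CG_{Q_m}1(x)$.
\end{proof}

We need the following inequality of Bourgain, Kahn, Kalai, Katznelson and Linial~\cite{BKKKL}, in the form stated in~\cite[Section~2]{GJN}. Let $\mathcal A$ be an event of probability $P\in(0,1)$ in $\{1,\dots,M\}^n$, with the uniform measure. Let $\iota_b$ be the probability that the coordinates other than $b$ do not determine whether $\mathcal A$ occurs. Then, with a universal constant $C$,
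\begin{equation}\label{eq:KKL}
P(1-P)\log\frac1{\max_b\iota_b}\le C\sum_b\iota_b.
\end{equation}

\begin{lemma}\label{lem:01}
Let $0\le F_1<F_2$ and $\delta>0$. There are arbitrarily large $L$ such that
$$
\P\{U_L<F_1e_L\}\le\delta\qquad\text{or}\qquad\P\{U_L>F_2e_L\}\le\delta.
$$
\end{lemma}

\begin{proof}
Fix a large integer $N$. Below, $o(1)$ refers to $m\to\infty$ with $N$ fixed, and $C$ does not depend on $N$. Define $L$ by $2L-1=(2N-1)(2m-1)$, and put $L'=L+12m$. Then $Q_L$ is tiled by $n=(2N-1)^d$ blocks $b=Q_m(z_b)$. We set $b^*=Q_{3m}(z_b)$.

Let $W$ be the least barrier in $Q_{L'}$ for zero force and zero boundary values, with the columns outside $Q_L$ replaced by zero. Put $Y=-W(0)/e_L$. The least barrier in $Q_L$, extended by zero, is a barrier for this problem, and adding obstacles lowers the least barrier. Hence
\begin{equation}\label{eq:sandwich}
U_L\le e_LY\le U_{L'}.
\end{equation}
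Define $Y_b$ like $Y$, but with the columns in $b$ also replaced by zero. Define $\hat Y_b$ like $Y_b$, but with the force $-C_1\mathbf 1_{b^*}$, where $C_1=C_0+1$. Neither variable depends on the columns in $b$, and $Y_b\le\min\{Y,\hat Y_b\}$. By Lemma~\ref{lem:tilt},
\begin{equation}\label{eq:shift}
\hat Y_b\overset{\rm law}=Y_b+\beta_b,\qquad\beta_b:=C_1e_L^{-1}\,G_{Q_{L'}}\mathbf 1_{b^*}(0).
\end{equation}
By (P1), $\sum_b\beta_b\le C$ and $\max_b\beta_b\le C/N$.

\emph{Step 1. With probability $1-o(1)$,}
\begin{equation}\label{eq:replace}
Y_b\le Y\le\hat Y_b\qquad\text{for all blocks }b.
\end{equation}
Extend $W$ by zero and let $S=L^{-d}\sum_{Q_L}f(W)$. Then $\sum|\Delta W|=2SL^d$ and $\sum|W|\le CSL^{d+2}$. Lemma~\ref{lem:Lq}, applied for all dyadic $K$, gives $S\le C(1+S)^{1/2}$ with probability $1-o(1)$, and so $S\le C$. Thus, for large $m$, Lemma~\ref{lem:islands} applies to $W$ in each cube $b^*$, with $\phi=0$ and $F=0$.

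Fix $b$, and let $I\subset b^*$ be the set from that lemma. Let $\tilde W$ solve $\Delta\tilde W=C_1$ in $b^*$, with $\tilde W=W$ elsewhere. For large $m$,
$$
W-\tilde W=G_{b^*}(C_1-\Delta W)\ge G_{b^*}1-(3m)^{2-c}\ge0\qquad\text{on }Q_{2m}(z_b)\setminus I.
$$
Let $D$ be the union of $b$ and the components of $I$ that meet $b\cup\partial b$. Then $\partial D\subset Q_{2m}(z_b)\setminus I$. Define $W'=\tilde W$ on $D$ and $W'=\min\{W,\tilde W\}$ elsewhere, so that $W'=\tilde W$ on $D\cup\partial D$.

At a site of $b^*$ where $W'=\tilde W$, we have $\Delta W'\le C_1$. Any other site lies outside $D\cup\partial D$, and there $W'=W$ and $\Delta W'\le\Delta W$. So $W'$ is a barrier for the problem that defines $\hat Y_b$. Finally, $W'(0)\le W(0)$. This is clear if $0\notin D$, and otherwise $0=z_b\notin I$. This proves \eqref{eq:replace}.

\emph{Step 2. Influences.} For $s\in\R$, \eqref{eq:shift} and \eqref{eq:replace} give
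\begin{align*}
\P\{Y_b\le s<\hat Y_b\}&=\P\{\hat Y_b>s\}-\P\{Y_b>s\}\\
&=\P\{Y_b>s-\beta_b\}-\P\{\hat Y_b>s+\beta_b\}\\
&\le\P\{|Y-s|\le\beta_b\}+o(1).
\end{align*}
For every $\beta>0$, the integral of $\P\{|Y-s|\le\beta\}$ over $s$ is $2\beta$. By Markov's inequality, there is $s\in[(F_1+F_2)/2,F_2]$ with
$$
\sum_b\P\{|Y-s|\le\beta_b\}\le C,\qquad\max_b\P\{|Y-s|\le\beta_b\}\le C/N,
$$
where $C$ now depends on $F_2-F_1$.

Draw $M$ independent copies of the columns in each block. Their $M^n$ combinations form a uniform product space. Let $M\to\infty$ so slowly with $m$ that, with probability $1-o(1)$, \eqref{eq:replace} holds for all combinations. In this space, the influence of $b$ on $\{Y>s\}$ is then at most the fraction of combinations with $Y_b\le s<\hat Y_b$. The fraction of combinations in a given event has that event's probability as its mean, and has variance at most $n/M$. So \eqref{eq:KKL}, applied to a typical sample, yields
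$$
\P\{Y>s\}\,\P\{Y\le s\}\le\frac C{\log N}+o(1).
$$
For large $N$ and $m$, one of the two factors is therefore at most $\delta$. By (P1), $e_{L'}\le(1+C/N)e_L$, so $F_1e_{L'}\le se_L$ for large $N$. By \eqref{eq:sandwich}, the assertion holds with $L$ or with $L'$.
\end{proof}

The boundary values that the interface imposes on a cube depend on the obstacles, so Lemma~\ref{lem:tilt} does not apply to them. The next lemma deals with this. Given $\alpha\in(0,1)$ and $L$, we put $\ell=\lceil\alpha L\rceil$ and use the brackets for $\Sr$ that come from \eqref{eq:SinW} and Lemma~\ref{lem:bracket}. From here until the end of the proof of Theorem~\ref{thm:main}, $C$ may depend on $F$, but not on $\alpha$ or $L$.

\begin{lemma}\label{lem:few}
For every $\alpha$ there is $\delta>0$ such that the following holds for all $L$. For each $r$, each bracket and each $z\in Q_{r-4L}$, let an event of probability at most $2\delta$ be given that is determined by the columns in $Q_{4L}(z)$. Then almost surely, for all large $r$ and all brackets, this event occurs for at most $\alpha r^d$ points $z$.
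\end{lemma}

\begin{proof}
Fix a bracket, let $Z$ be the number of such points, and put $\lambda=\log(1/(2\delta))$. In each residue class modulo $8L$ there are at most $(r/L)^d$ points, and their events are independent. H\"older's inequality over the classes gives
$$
\E\exp\big(\lambda Z/(8L)^d\big)\le2^{(r/L)^d}.
$$
So the probability that $Z>\alpha r^d$ for some bracket is at most
$$
\exp\big((C\alpha^{-d}-8^{-d}\lambda\alpha)(r/L)^d\big).
$$
This is summable in $r$ if $\delta$ is small.
\end{proof}

We write $k:=\gamma_L/e_L$, which is a probability kernel supported in $Q_L$.

\begin{lemma}\label{lem:slow}
Let $0<\eps\le\min\{F,1\}$ and $\zeta>0$. There are $\delta>0$ and $L_0$ with the following property. If
$$
\P\{U_L>(F-\eps)e_L\}\le\delta
$$
for some $L\ge L_0$, then there is $\eta>0$ such that almost surely, for all large $r$, every $w\in\Sr$ with $\sum_{Q_r}\nu\le\eta r^d$ satisfies
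$$
k*\mu(z)\le F-\eps/2
$$
for all but at most $\zeta r^d$ points $z\in Q_{r-4L}$.
\end{lemma}

\begin{proof}
We choose small constants $\beta$, $\alpha$, $\delta$ in this order, then $L_0$, and finally $\eta$. For a bracket $\phi^\pm$ and a point $z$, consider barriers in $Q_L(z)$ for the force $F-\eps/4$ and the boundary values $\phi^--\eps e_L/8$. Let $v$ be the corresponding linear solution and $U$ the lag at $z$. Call $z$ \emph{bad} for the bracket if $U>(F-\eps)e_L$, or if the event of Lemma~\ref{lem:islands} for $\phi^-$ and the cube $Q_L(z)$ fails. By Lemma~\ref{lem:tilt}, this has probability at most $2\delta$ if $L_0$ is large. We take $\delta$ from Lemma~\ref{lem:few}.

Let $w$ be as in the statement, with bracket $\phi^\pm$. We discard $z$ unless it is not bad and
\begin{gather*}
\nu\le\eps/4\ \text{ on }Q_{4L}(z),\qquad\sum_{\partial Q_L(z)}|w-\phi^-|\le\alpha L^{d+1},\\
\sum_{Q_{4L}(z)}\mu\le L^{d+c},\qquad\sum_{Q_{4L}(z)}|w-\phi^-|\le L^{d+2+c}.
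\end{gather*}
We know that $\sum_{Q_r}\mu\le Cr^d$, and that $\sum_{Q_r}|w-\phi^-|\le C\alpha^2L^2r^d$ if $L\ge1/\alpha$. By Lemma~\ref{lem:few} and Markov's inequality, at most
$$
C\big(\alpha+L^{-c}+L^d\eta/\eps\big)r^d\le\zeta r^d
$$
points are discarded.

Fix a remaining point $z$, and let $I$ be its set from Lemma~\ref{lem:islands}. Let $H$ be the harmonic function in $Q_L(z)$ with boundary values $w-\phi^-$. Then
\begin{equation}\label{eq:wv}
w-v=H+\eps e_L/8-G_{Q_L(z)}(\mu-\eps/4).
\end{equation}
Consider the shell $\Sigma=Q_{(1-\beta)L}(z)\setminus Q_{(1-3\beta)L}(z)$. By Lemma~\ref{lem:islands} and (P1),
$$
G_{Q_L(z)}\mu\le C\beta L^2+L^{2-c}\le\eps e_L/16\qquad\text{on }\Sigma\setminus I.
$$
By (P4), $|H|\le C_\beta\alpha L^2\le\eps e_L/16$ on $Q_{(1-\beta)L}(z)$. Hence $w\ge v$ on $\Sigma\setminus I$.

Let $D$ be the union of $Q_{(1-2\beta)L}(z)$ and the components of $I$ that meet this cube or its boundary. Then $\partial D\subset\Sigma\setminus I$. Define $w'=\min\{w,v\}$ on $D$ and $w'=v$ elsewhere. We have $w'\le v$ everywhere and $w'\le w$ on $D\cup\partial D$. Moreover, $\Delta w+F-\eps/4\le f(w)$ in $D$. So $w'$ is a barrier, and therefore $w(z)\ge v(z)-U$. Evaluating \eqref{eq:wv} at $z$, we obtain
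$$
k*\mu(z)\le\frac U{e_L}+\frac\eps{16}+\frac\eps8+\frac\eps4\le F-\frac\eps2.\qedhere
$$
\end{proof}

\section{Application to the evolution problem}\label{sec:evol}

We first collect some properties of \eqref{eq:model} that need neither (T) nor (S). The finite systems are cooperative and locally Lipschitz, so they obey the comparison principle. Hence $u^\Lambda$ increases with $\Lambda$ and $F$, and $0\le u^\Lambda\le\min\{Ft,FG_\Lambda1\}$. The quantity $\mu=\Delta u^\Lambda+F$ satisfies $\dot\mu_i\ge-2d\mu_i^+$, so it stays non-negative. Consequently $u^{Q_r}(t)\in\Sr$ for all $t$, and $u(t)\in\Sr$ for $t\le r^2$.

The field $u$ is stationary and ergodic in $i$, being a factor of the columns. With $\mu=\Delta u+F$ and $\sigma:=\min\{\mu,f(u)\}$, we have
$$
\dot u=\Delta u+F-\sigma,\qquad0\le\sigma\le f(u),\qquad\E\dot u_0=F-\E\sigma_0.
$$
Summation by parts under the expectation gives
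\begin{equation}\label{eq:energy}
\E\int_0^t\mu_0\dot u_0\dd s=F\,\E u_0(t)-\frac14\sum_{\|j\|_1=1}\E\big(u_j(t)-u_0(t)\big)^2\le F\,\E u_0(t).
\end{equation}
If $u_i$ stayed bounded while a neighbour tended to infinity, then $\dot u_i\to\infty$, which is impossible. By ergodicity, either the interface is pinned or $u_i(t)\to\infty$ for all $i$ almost surely.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
In this proof $C$ does not depend on $F\ge1$. Apply Lemma~\ref{lem:count} to $w=u(t)$, with $\ell$ fixed, $K=CF$ and $s=\sqrt r$, and let $r\to\infty$. The ergodic theorem and \eqref{eq:opt} give, for every $t$,
\begin{equation}\label{eq:tail}
\P\{\sigma_0(t)>h\}\le\min\{1,C(F\tau(h))^\theta\}.
\end{equation}
Since $p\theta>1$, integration over $h$ yields $\E\sigma_0(t)\le CF^{1/p}$. This is the first inequality in (a).

For the second inequality, let $P_s$ be the heat kernel of $\Delta$ and put $\rho_s=\sqrt{1+s}$. The standard kernel bound implies $P_s\le C\sum_{\rho\ge\rho_s}\rho_s\rho^{-d-1}\mathbf 1_{Q_\rho}$, with $\rho$ dyadic. Choose a dyadic $r$ with $r^2/4\le t\le r^2$. By Duhamel's formula and Corollary~\ref{cor:as}, almost surely for large $t$,
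\begin{align*}
Ft-u_0(t)&=\int_0^t\sum_xP_s(x)\sigma_x(t-s)\dd s\\
&\le C\int_0^t\Big(F^{1/p}(r/\rho_s)^{2/p}+F^{1/2}r\rho_s^{-1-a}\Big)\dd s\le CF^{1/p}t+o(t).
\end{align*}

For (b), take $\theta$ so close to $1/p_*$ that $(p-1)\theta>1$. By \eqref{eq:tail}, uniformly in $t$ as $F\to\infty$,
$$
\E\min\{\sigma_0,F\}^2=o(F),\qquad\E(\sigma_0-F)^+=o(1).
$$
Let $\langle\cdot\rangle$ denote the expectation at the origin, averaged over $[0,t]$. Put $V=\langle\dot u\rangle=F-\langle\sigma\rangle$. By \eqref{eq:energy}, $\langle\dot u^2\rangle\le FV$, that is, $\langle(\dot u-V)^2\rangle\le V\langle\sigma\rangle$. Also $\langle\sigma\dot u\rangle\le t^{-1}\E\int_0^{Ft}f_0(y)\dd y\le F\bar f$. By the Cauchy--Schwarz inequality,
$$
V\langle\sigma\rangle=\langle\sigma\dot u\rangle+\langle\sigma(V-\dot u)\rangle\le F\bar f+\big(o(F)\,V\langle\sigma\rangle\big)^{1/2}+o(F).
$$
Since $V/F\to1$ by (a), we conclude that $\langle\sigma\rangle\le\bar f+o(1)$.
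\end{proof}

The next lemma is the counterpart of Lemma~\ref{lem:slow}.

\begin{lemma}\label{lem:pinned}
Assume {\rm(T)} and {\rm(S)}, and let $F\ge0$ and $\eps>0$. There are $\delta>0$ and $L_0$ such that the interface is pinned if
$$
\P\{U_L<(F+\eps)e_L\}\le\delta\qquad\text{for some }L\ge L_0.
$$
\end{lemma}

\begin{proof}
Let $\alpha$ be small, take $\delta$ from Lemma~\ref{lem:few}, and let $L_0=1/\alpha$. Choose $T$ so that the lag in $Q_L$ exceeds $T$ somewhere with probability at most $\delta$. For a bracket $\phi^\pm$, put $\phi=\phi^++Fe_\ell$. Let $W$ be the least barrier in $Q_L(z)$ for the force $F$ and the boundary values $\phi$, and let $U$ be its lag at $z$. Call $z$ \emph{bad} if $U<(F+\eps)e_L$, or if the lag exceeds $T$ somewhere. By Lemma~\ref{lem:tilt}, this has probability at most $2\delta$.

Suppose that the interface is not pinned. Choose $t$ with $\P\{\min_{\partial Q_L}u(t)<T\}<\alpha$. Let $w=u(t)$, let $r$ be large, and take the bracket of $w$. Since $\Delta w\ge-F$, on $Q_r$ we have
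$$
w\le\pi_\ell w+Fe_\ell\le\phi,\qquad\sum_{Q_r}(\phi-w)\le C\alpha^2L^2r^d.
$$
By Lemma~\ref{lem:few} and the ergodic theorem, all but $C\alpha r^d$ points $z\in Q_{r-4L}$ are not bad and have $w\ge T$ on $\partial Q_L(z)$. For such $z$, the linear solution is at least $T$, so $W\ge0$. Moreover, $W\ge u(s)$ on $\partial Q_L(z)$ for all $s\le t$. By the comparison principle,
$$
0\le W(z)-w(z)=\pi_L(\phi-w)(z)+e_L\,k*\mu(z)-U.
$$
Hence $k*\mu(z)\ge F+\eps-\pi_L(\phi-w)(z)/e_L$. At all other points $k*\mu\ge0$. As $w$ is bounded, the average of $k*\mu$ over $Q_{r-4L}$ tends to $F$ when $r\to\infty$. We obtain
$$
F\ge(1-C\alpha)(F+\eps)-C\alpha^2,
$$
which is false for small $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:large} gives $F_c<\infty$, and pinning for $F<F_c$ follows from monotonicity in $F$. Let $F>F_c$ and choose $\eps\in(0,1]$ with $F-3\eps>F_c$. Apply Lemma~\ref{lem:01} with $F_1=F-2\eps$ and $F_2=F-\eps$. For small $\delta$ and large $L$, the first alternative is excluded by Lemma~\ref{lem:pinned}, because the interface is not pinned at the force $F-3\eps$. So the second alternative holds. Thus, for any $\zeta>0$, the conclusion of Lemma~\ref{lem:slow} holds with some $L$ and some $\eta\le\eps/8$.

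Let $r$ be dyadic and large, and put $r'=r-4L$. If $w\in\Sr$ and $\sum_{Q_r}\nu\le\eta r^d$, there is a set $Z\subset Q_{r'}$ with $|Z|\le\zeta r^d$ such that
\begin{equation}\label{eq:final}
k*\mu\le F-\eps/2+\mathbf 1_Z\,k*f(w)+k*\nu\qquad\text{on }Q_{r'}.
\end{equation}
By H\"older's inequality and Corollary~\ref{cor:as},
\begin{equation}\label{eq:Z1}
\sum_Zk*f(w)\le C\zeta^{1-1/q}r^d.
\end{equation}
The corollary also gives $\sum_{Q_\rho}k*f(w)\le Cr\rho^{d-1}$ for dyadic $L\le\rho\le4r$. In the bound (P1) for $\gamma_{r'}$, use this estimate for $\rho\le\beta r$ and \eqref{eq:Z1} for $\rho>\beta r$. For every $\beta\in(0,1)$ we get
\begin{equation}\label{eq:Z2}
\sum_Z\gamma_{r'}\,k*f(w)\le C_Lr+C\beta r^2+C_\beta\zeta^{1-1/q}r^2.
\end{equation}
Only $C_L$ depends on $L$. We fix $\beta$ and then $\zeta$ so that, for large $r$, the right-hand sides of \eqref{eq:Z1} and \eqref{eq:Z2} are at most $\eps|Q_{r'}|/8$ and $\eps e_{r'}/8$, respectively.

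Suppose that $\E\dot u_0(t)<2^{-d}\eta$ for some $t$. By the ergodic theorem, \eqref{eq:final} applies to $w=u(t)$ for large $r$. Averaging it over $Q_{r'}$ and letting $r\to\infty$ gives $F\le F-\eps/2+\eps/8+\eta$, a contradiction. Hence $\E\dot u_0(t)\ge2^{-d}\eta$ for all $t$.

For the almost sure bound, we consider $w=u^{Q_r}(s)$. The velocity $\nu_i$ of each site $i\in Q_r$ has time integral at most $Fr^2$. So with $T=CF/\eta$, there is a time $s\le Tr^2$ at which
$$
r^{-d}\sum_{Q_r}\nu+e_{r'}^{-1}\sum_{Q_{r'}}\gamma_{r'}\,k*\nu\le\eta.
$$
We have $k*w\ge0$ and $-\Delta(k*w)=F-k*\mu$. By \eqref{eq:final} and \eqref{eq:Z2},
$$
k*w(0)\ge\sum_{Q_{r'}}\gamma_{r'}(F-k*\mu)\ge\eps e_{r'}/4.
$$
Thus almost surely, for all large dyadic $r$, some $j\in Q_L$ has $u_j(Tr^2)\ge\eps e_{r'}/4$.

It remains to pass from $j$ to the origin. Suppose that a neighbour of a site $i\in Q_L$ has reached a large height $h$. Since $f_i$ is sublinear, $\dot u_i\ge h/2$ as long as $u_i\le h/(8d)$. So $u_i\ge h/(8d)$ one time unit later. After at most $dL$ such steps, we find
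$$
u_0(Tr^2+dL)\ge(8d)^{-dL}\eps e_{r'}/4.
$$
As $u_0$ is non-decreasing and $e_{r'}\asymp r^2$, this bounds $\liminf u_0(t)/t$ from below by a positive deterministic constant.
\end{proof}

\section{Examples of infinite pinning}\label{sec:pin}

In this section $f$ is given by \eqref{eq:example}, and $F>0$ is arbitrary. We prove the two parts of Theorem~\ref{thm:pin}.

\begin{proof}[Proof of Theorem~\ref{thm:pin} for $\E X^2=\infty$]
Let $y_j=j+\vartheta_0$ for $j\ge1$. If $u_0$ passes $y_j$, then $\mu_0\ge X_{0,j}$ at the last time when $u_0=y_j$. The neighbours never move down, so afterwards $\mu_0\ge X_{0,j}-2d(u_0-y_j)$. Hence $\mu_0\ge\Gamma(u_0)$ at all times, where
$$
\Gamma(y):=\max_{j\ge1,\ y_j<y}\big(X_{0,j}-2d(y-y_j)\big)^+
$$
and the maximum over the empty set is zero. A similar envelope appears in the pinning criterion of~\cite{DJS}. By \eqref{eq:energy},
\begin{equation}\label{eq:work}
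\E\int_0^{u_0(t)}\Gamma(y)\dd y\le F\,\E u_0(t).
\end{equation}
For integers $m>n$ and $y\in[m,m+1]$, we have
$$
\Gamma(y)\ge Z_m:=\min\Big\{n,\max_{1\le l\le n}\big(X_{0,m-l}-2d(l+1)\big)^+\Big\}.
$$
By independence and monotone convergence,
$$
\lim_{n\to\infty}\E Z_m\ge\frac12\int_0^\infty\min\Big\{1,\sum_{l\ge1}\P\{X>x+2d(l+1)\}\Big\}\dd x,
$$
and this is infinite because $\E X^2=\infty$. Fix $n$ with $\E Z_m>F+2$. The sequence $(Z_m)$ is bounded, stationary and $n$-dependent. By Hoeffding's inequality,
$$
\xi:=\sup_{y\ge0}\Big((F+1)y-\int_0^y\Gamma\Big)
$$
is integrable. Now \eqref{eq:work} gives $\E u_0(t)\le\E\xi$ for all $t$, so the interface is pinned.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pin} for $d=1$]
As in~\cite{DDS}, we use Lipschitz percolation~\cite[Theorem~1]{DDGHS}: if the sites of $\Z\times\N$ are open independently with probability above $15/16$, then almost surely there is a function $n\colon\Z\to\N$ such that $(z,n(z))$ is open and $|n(z+1)-n(z)|\le1$ for all $z$.

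For large $h$, set $\ell=\lfloor h/(8F)\rfloor$ and $H=\lfloor\ell h/16\rfloor$. Call $(z,n)$ open if $X_{i,j}>h$ for some $2z\ell\le i<(2z+1)\ell$ and $nH<j\le(n+1)H$. Since $\ell H\asymp h^3/F^2$, the assumption provides arbitrarily large $h$ for which this has probability above $15/16$. We obtain points $(x_z,y_z)$, $z\in\Z$, with
$$
y_z>0,\quad f_{x_z}(y_z)>h,\quad\ell<x_{z+1}-x_z<3\ell,\quad|y_{z+1}-y_z|\le2H.
$$
Let $w$ pass through these points and solve $\Delta w=-F$ between them. Then $w\ge0$, and
$$
\Delta w(x_z)+F\le4H/\ell+3F\ell+F\le5h/8+F\le h.
$$
So $w$ is a stationary supersolution, and $u(t)\le w$ for all $t$.
\end{proof}

\section{Conclusions}\label{sec:conc}

For independent stationary columns that satisfy (T), the thresholds for pinning and for ballistic motion coincide in every dimension. In the example \eqref{eq:example} with uniform phases and $\P\{X>h\}\asymp h^{-p}$, there is a sharp transition at a finite force if $p>p_*$. The interface is pinned at every force if $p<p_*$, and also if $p=2$.

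Several questions are not settled here. We do not decide all borderline tails, for instance $p=3$ in dimension one. We say nothing about the force $F=F_c$ itself, and we do not prove that $u_0(t)/t$ converges. Lemma~\ref{lem:tilt} needs invariance under all real shifts. For \eqref{eq:example} with $\vartheta_i=0$, Theorems~\ref{thm:large} and~\ref{thm:pin} apply, but the existence of an intermediate regime remains open. The fully continuous model on $\R^d$ lacks this exact symmetry as well, and our proof does not cover it.

\end{document}
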